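\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2cm]{geometry}
\def\Prob{{\sf P}}
\def\e{\mathrm e}
\def\ii{\mathrm i}
\def\eps{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Degenerate and singular weights]{Small ball probabilities of Green Gaussian processes: comparison theorems for degenerate\\ and singular weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G15, 34L15}
\keywords{Small ball probabilities, Green processes, degenerate weights, Fredholm determinants}

\begin{abstract}
We obtain the sharp small ball asymptotics, with explicit constants, for an arbitrary Green Gaussian process in $L_2$-norms whose weights may have zeros of any order, poles and jumps, and may vanish on intervals. This extends the comparison theorem of Nazarov and Pusev to degenerate weights. We also show that our regularity condition at the zeros cannot be replaced by smoothness of the weight.
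\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a centered Gaussian process on $[0,1]$ with covariance $G$, and let $\psi\ge0$ be a weight. We study the behavior of $\Prob(\|X\|_\psi\le\eps)$ as $\eps\to0$, where $\|X\|_\psi^2=\int_0^1X^2\psi\,dt$; for $\psi\equiv1$ we write $\|X\|$. The history of this problem is described in \cite{Survey}. We always assume that
\begin{equation}\label{finite}
0<\int_0^1G(t,t)\psi(t)\,dt<\infty ,
\end{equation}
since otherwise the norm is a.s.\ zero or infinite. Then $\|X\|^2_\psi$ is distributed as $\sum\xi_j^2/\mu_j$ with independent standard normal $\xi_j$, and
$$
\mathsf E\exp\Big(-\frac\lambda2\|X\|_\psi^2\Big)=D_\psi(\lambda)^{-1/2},\qquad D_\psi(\lambda)=\prod_j(1+\lambda/\mu_j).
$$

One calls $X$ a \emph{Green} process if $G$ is the Green function of a self-adjoint differential operator $L$ of order $2n$, see \cite{NN,N09}. The $\mu_j$ are then the eigenvalues of the problem $Ly=\mu\psi y$. Extending results of \cite{NikP}, Nazarov and Pusev \cite{NP} proved the following theorem. If two weights in $W^n_\infty(0,1)$ are \emph{bounded away from zero} and have the same value of $\vartheta=\int_0^1\psi^{1/2n}dt$, then the ratio of their small ball probabilities tends to an explicit constant. This is also the form in which the theorem appears in \cite[Theorem~8]{Survey}. For weights with zeros or poles, the sharp asymptotics known to us concern particular processes and weights for which the eigenvalue problem can be solved in special functions, see, e.g., \cite{DM,N03,NP09}.

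Here we treat all Green processes and all weights with finitely many singular points, under a mild one-sided regularity condition at each of them. The weight may have jumps, zeros of finite or infinite order, intervals of vanishing, and poles of every order allowed by (\ref{finite}), the borderline orders included. In particular, all non-negative real-analytic weights are covered. Theorem~\ref{main} and Corollary~\ref{prob} give the sharp asymptotics of $D_\psi$ and of the probability. The comparison theorems follow in Sections~3 and~4. For instance, an interior zero or pole $|t-t_1|^\alpha$ contributes to the probability the constant factor
$$
2^{-n/2}\prod_{m=1}^n\Big(2\sin\frac{(2m-1)\pi}{2n+\alpha}\Big)^{n-m+\frac12}.
$$
We do not claim that our regularity condition is necessary. However, it cannot be omitted: in Section~5 we show that comparison fails, even in order of magnitude, for some $C^\infty$ weight with a single zero.

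Unlike \cite{NP}, we work only on the half-axis $\lambda>0$ and need no eigenvalue asymptotics. Several of our tools have well-known prototypes. The splitting of the determinant is a gluing formula in the spirit of \cite{BFK}. Positivity of systems for minors goes back to \cite{Sch}, and Lemma~\ref{HW} is a variant of the Hartman--Wintner theorem \cite{HW}. For $n=1$, rescaling of Weyl functions was used in \cite{Kas}, and the sine above is familiar from turning point theory \cite{Olv}. For a constant weight, the matrix (\ref{Q}) is essentially the Weyl matrix found in \cite{Lun}. Related exterior power calculations with gamma products occur in \cite{GGI}.

For non-negative quadratic forms, $Q\sim Q'$ means $(1-o(1))Q\le Q'\le(1+o(1))Q$. Inequalities between vectors are componentwise. We use freely Karamata's theorem and Potter's bounds for regularly varying functions \cite[\S1.5]{BGT}.

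\section{The asymptotics of the Fredholm determinant}

Let $G$ be the Green function of a positive definite self-adjoint operator given by
$$
Lv=(-1)^nv^{(2n)}+\big(p_{n-1}v^{(n-1)}\big)^{(n-1)}+\dots+p_0v,\qquad p_m\in W_\infty^m(0,1),
$$
and by $2n$ normalized boundary conditions. The conditions of order less than $n$ are called \emph{essential}. The Cameron--Martin space $\mathcal H$ of $X$ consists of the functions in $W_2^n(0,1)$ satisfying the essential conditions. Its squared norm is the quadratic form of $L$,
\begin{equation}\label{form}
\int_0^1\Big(|v^{(n)}|^2+\sum_{m<n}(-1)^mp_m|v^{(m)}|^2\Big)dt+\mathfrak b[v],
\end{equation}
where $\mathfrak b$ depends only on $v^{(i)}(0)$, $v^{(i)}(1)$, $i<n$. The form $\|v\|_\psi^2$ defines a trace class operator $\mathcal K$ in $\mathcal H$, and $D_\psi(\lambda)=\det(1+\lambda\mathcal K)$.

Suppose that there are \emph{nodes} $0=t_0<\dots<t_N=1$ such that on each interval $(t_{j-1},t_j)$ the weight either vanishes identically, or is positive and locally absolutely continuous. Intervals of the second kind are called \emph{active}. An active interval $J$ has two \emph{ends}. When working at an end $e$, we denote by $t\in(0,d]$, $d=|J|/2$, the distance from this end, and put $q=\psi^{1/2n}$, $\Phi(t)=\int_0^tq$.

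We call $\psi$ \emph{admissible} if (\ref{finite}) holds and at every end there exists the essential limit
$$
\alpha=\lim_{t\to0}\frac{t\psi'(t)}{\psi(t)}\in[-2n,+\infty],
$$
with the following additions in the two extreme cases:
\begin{itemize}
\item if $\alpha=+\infty$ (a \emph{flat} end), then $\Phi q'/q^2\to1$;
\item if $\alpha=-2n$ (a \emph{critical} end), then $(\ln(t^{2n}\psi))'$ is bounded below near zero.
\end{itemize}
The \emph{index} of the end is $\nu=1/(2n+\alpha)\in[0,\infty]$. Testing $G(t,t)=\max v(t)^2/\|v\|^2_{\mathcal H}$ with a bump function shows that $G(t,t)\ge Ct^{2n-1}$, $C>0$. So (\ref{finite}) implies $\int_0^dt^{2n-1}\psi<\infty$, and $\alpha<-2n$ cannot occur.

\begin{rem}
The conditions at an end follow from (\ref{finite}) if the germ of $\psi$ lies in a Hardy field. This is so, e.g., if $\psi$ is built from analytic germs by algebraic operations, $\exp$ and $\ln$. Indeed, one can adjoin $t$, $q$, $\Phi$ to such a field, and all its elements are eventually monotone \cite{Ros}. At a flat end, $(\Phi/q)'=1-\Phi q'/q^2$ thus has a limit, which equals $\lim\Phi/(tq)=0$. Note also that multiplication by a positive Lipschitz function preserves admissibility and the indices.
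\end{rem}

For a given end, let $\ell$ be the least $i\in\{0,\dots,n-1\}$ with $\int_0^dt^{2i}\psi<\infty$, and let $\ell=n$ if there is none. Since $\|v\|_\psi<\infty$, every $v\in\mathcal H$ satisfies $v^{(i)}(0)=0$ for $i<\ell$. In particular, $\ell=0$ at interior nodes. The \emph{jet} of $v$ is $(v^{(i)}(0))_{\ell\le i<n}$, with derivatives taken in the local variable. Let $\mathsf C$ be the joint covariance matrix of the jets of $X$ at all ends.

We put $c_n=1/\sin\frac\pi{2n}$, $\omega_n=\prod_{i,j=1}^n(i+j-1)^{-1}$ and, for $0\le\nu<\infty$,
\begin{gather*}
\gamma_m=\frac{\Gamma(1+m\nu)}m,\qquad [m]=\frac{\sin\pi m\nu}{\pi\nu}\quad([m]=m\text{ for }\nu=0),\qquad [m]!=[1]\cdots[m],\\
a(\nu)=(2\pi)^{-n^2/2}\prod_{i,j=1}^n\gamma_{i+j-1},\qquad b_i=\frac1{[n-1-i]!\;\gamma_{i+1}\cdots\gamma_{2n-1-i}} .
\end{gather*}
At a non-critical end, let $k=(\lambda\psi)^{1/2n}$, define $r=r(\lambda)$ for large $\lambda$ by $\int_0^rk\,dt=2n$, and set
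\begin{equation}\label{Q}
F_e=c_n\int_0^dk\,dt,\qquad A_e=a(\nu)\big(r^2k(r)\big)^{n^2/2},\qquad
Q_e=\Big(\frac{b_ib_j\,r^{i+j+1-2n}}{[2n-1-i-j]}\Big)_{\ell\le i,j<n}.
\end{equation}
If $\ell<n$, then $\alpha\ge-2\ell-1$. In the \emph{marginal} case $\alpha=-2\ell-1$ we change the row and the column of $Q_e$ with number $\ell$: the diagonal entry is $\lambda(\ell!)^{-2}\int_0^rt^{2\ell}\psi\,dt$, and the other entries are zero.

At a critical end, $\ell=n$ and $Q_e$ is empty. With $\Pi(z)=\prod_{j=1}^n((j-\frac12)^2-z^2)$, we set
$$
F_e=\int_0^d\Theta(\lambda t^{2n}\psi)\frac{dt}t,\qquad A_e=\big(\omega_nd^{n^2}\big)^{1/2},\qquad
\Theta(V)=\frac1{2\pi}\int_{\mathbb R}\ln\Big(1+\frac V{\Pi(\ii\xi)}\Big)d\xi .
$$

Finally, equip $\mathring W_2^n(J)$ with the norm $\|v^{(n)}\|_{L_2}$. The terms with $p_m$ in (\ref{form}) define a trace class operator $\mathcal P_J$ in this space. The number $\Delta_J=\omega_n|J|^{n^2}\det(1+\mathcal P_J)>0$ does not depend on the weight.

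\begin{theorem}\label{main}
For any Green process and any admissible weight, as $\lambda\to+\infty$,
$$
D_\psi(\lambda)\sim \e^{F(\lambda)}R(\lambda),\qquad F=\sum_eF_e,\qquad R=\det\Big(1+\mathsf C\bigoplus_eQ_e\Big)\prod_eA_e\prod_J\Delta_J^{-1}.
$$
Here $J$ runs over the active intervals and $e$ over their ends.
\end{theorem}

We need a perturbation lemma. For a function $E$ on an interval, extended by zero, put $\|E\|_*^2=\sum_{j\in\mathbb Z}(\int_j^{j+1}|E|)^2$. Clearly,
\begin{equation}\label{star}
\|E\|_*^2\le\int|E|^2,\qquad \|E\|_*^2\le\int|E|\cdot\sup_j\int_j^{j+1}|E| .
\end{equation}

\begin{lemma}\label{HW}
Let $z=(z_0,z_1)\in\mathbb R\times\mathbb R^m$ solve $z'=(\diag(0,B(s))+E(s))z$ on $[s_0,s_1]$, where $(B\xi,\xi)\le-g|\xi|^2$, $g>0$, and $E_{00}=0$. Let $z(s_0)\ne0$ and $|z_1(s_0)|\le K|z_0(s_0)|$. If $\|E\|_*$ is small enough in terms of $g$ and $K$, then
$$
\Big|\frac{z_0(s_1)}{z_0(s_0)}-1\Big|+\Big|\frac{z_1(s_1)}{z_0(s_1)}\Big|\le C(g,K)\|E\|_*+K\e^{-g(s_1-s_0)} .
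$$
\end{lemma}

\begin{proof}
For $\xi=z_1/z_0$ we have $\xi'=B\xi+E_{10}+E_{11}\xi-\xi E_{01}\xi$ and $z_0'/z_0=E_{01}\xi$. As long as $|\xi|\le K+1$,
$$
|\xi(s)|\le K\e^{-g(s-s_0)}+C\int_{s_0}^s\e^{-g(s-s')}|E(s')|\,ds'\le K\e^{-g(s-s_0)}+C\|E\|_* .
$$
Hence the level $K+1$ is never reached. The first inequality and Young's inequality for sequences give $\int|E||\xi|\le C\|E\|_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1. Splitting at the nodes.}
The subspaces $\mathring W_2^n(t_{j-1},t_j)$ are mutually orthogonal in $\mathcal H$. The orthogonal complement $\mathcal N$ of their sum is parametrized by the values of $v,\dots,v^{(n-1)}$ at the nodes. If $\mathcal T$ maps $v\in\mathcal N$ to its jets, then $\mathcal T\mathcal T^*=\mathsf C$.

Let $\mathcal E_J^\lambda$ be the minimum, for given jets at the ends of $J$, of the integral in (\ref{form}) taken over $J$ plus $\lambda\int_J\psi v^2$. Here and below the derivatives of order less than $\ell$ vanish at an end. The Schur complement formula gives
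$$
D_\psi(\lambda)=\det\Big(1+\mathcal T^*\bigoplus_J(\mathcal E_J^\lambda-\mathcal E_J^0)\,\mathcal T\Big)\prod_J\frac{\det(1+\mathcal P_J+\lambda\mathcal K_J)}{\det(1+\mathcal P_J)},
$$
where $\mathcal K_J$ is generated by $\int_J\psi v^2$ in $\mathring W^n_2(J)$. Since $\mathcal K_J$ is injective, $(1+\lambda\mathcal K_J)^{-1}\mathcal P_J\to0$ in the trace norm. So the numerator is equivalent to $D_J^0:=\det(1+\lambda\mathcal K_J)$. It remains to prove that for an interval $J$ with ends $e,e'$
\begin{gather}
\omega_n|J|^{n^2}D_J^0\sim A_eA_{e'}\,\e^{F_e+F_{e'}},\label{claimA}\\
\mathcal E_J^\lambda\sim Q_e\oplus Q_{e'},\quad\text{and all eigenvalues of $Q_e$, $Q_{e'}$ tend to $+\infty$.}\label{claimB}
\end{gather}

\emph{Step 2. The system for minors.}
Let $w\ge0$ and $\int_0^dt^{2n-1}w<\infty$; our main case is $w=\lambda\psi$. Given $n$ solutions $y_j$ of
\begin{equation}\label{ode}
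(-1)^ny^{(2n)}+wy=0,
\end{equation}
form the minors $Z_I=\det(y_j^{(i)})_{i\in I}$ over the $n$-element sets $I\subset\{0,\dots,2n-1\}$. Differentiating row by row, we get
\begin{equation}\label{sysZ}
Z'=(M_0+wM_1)Z .
\end{equation}
Here $(M_0)_{II'}=1$ if $I'$ arises from $I$ by increasing one element by one, and $(M_1)_{II'}=1$ if $I'$ arises by replacing $2n-1$ with $0$. (The sign in (\ref{ode}) cancels the sign of the cyclic permutation.) The other entries vanish. Passing from all sets $I$ to their complements $I^c$ transposes both matrices.

Let $I_-=\{0,\dots,n-1\}$, $I_+=I_-^c$, and let $\mathbf e_\pm$ be the corresponding basis vectors. Put $\langle I\rangle=\sum_{i\in I}i-\frac{n(n-1)}2$, so that $\langle I\rangle+\langle I^c\rangle=n^2$. The components of $Z^0(t)=\e^{tM_0}\mathbf e_+$ are positive multiples of $t^{n^2-\langle I\rangle}$. They are the minors of the row $\Psi=(t^j/j!)_{j\in I_+}$, and $Z^0_{I_-}=\omega_nt^{n^2}$. From now on, $Z$ is the solution of (\ref{sysZ}) obtained by iterating the equation $Z(t)=Z^0(t)+\int_0^t\e^{(t-x)M_0}M_1Z(x)w(x)\,dx$. Since $M_1Z^0(x)\le Cx^{2n-1}Z^0(x)$, the iterations converge,
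\begin{equation}\label{Zbound}
Z^0(t)\le Z(t)\le Z^0(t)\exp\Big(C\int_0^tx^{2n-1}w\,dx\Big),
\end{equation}
and $Z(t)$ depends continuously on $w\in L_1(x^{2n-1}dx)$.

Defining $D^0$ with $w$ in place of $\lambda\psi$, we have
\begin{equation}\label{GY}
\omega_nt^{n^2}D^0_{(0,t)}=Z_{I_-}(t),\qquad \omega_n|J|^{n^2}D_J^0=\sum_IZ_I^{e}(d)Z_{I^c}^{e'}(d).
\end{equation}
By continuity it suffices to check this for bounded $w$. Let $\mathcal V$ be the Volterra operator solving $(-1)^ny^{(2n)}=f$ with zero Cauchy data, and let $\mathcal By=(y^{(i)}(t))_{i<n}$. The Dirichlet Green operator is $\mathcal V-\Psi(\mathcal B\Psi)^{-1}\mathcal B\mathcal V$, and $\det(1+\mathcal Vw)=1$. Hence $D^0_{(0,t)}=\det(\mathcal B(1+\mathcal Vw)^{-1}\Psi)/\det\mathcal B\Psi$, which is the first formula. The second follows because $\sum_IZ^e_I(t)Z^{e'}_{I^c}(|J|-t)$ is constant in $t$.

Now let $w$ be positive and locally absolutely continuous. Put $k=w^{1/2n}$, $ds=k\,dt$, $\Lambda=\diag(\frac{n^2}2-\langle I\rangle)$ and $Y=k^\Lambda Z$. Then
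$$
\frac{dY}{ds}=(M+\eta\Lambda)Y,\qquad M=M_0+M_1,\qquad\eta=\frac{d\ln k}{ds}.
$$
The matrix $M$ is induced on $n$-vectors by the companion matrix of (\ref{ode}) with $w=1$. The latter has the orthonormal eigenvectors
\begin{equation}\label{basis}
(2n)^{-1/2}\big((\pm\zeta_m)^i\big)_{0\le i<2n},\qquad\zeta_m=\e^{\ii\pi(n+1-2m)/2n},\quad m=1,\dots,n .
\end{equation}
So $M$ is normal, $\sum\zeta_m=c_n$ is a simple eigenvalue, and all the others have smaller real parts. Up to a unimodular factor, the corresponding unit eigenvector $u$ is the exterior product of the vectors (\ref{basis}) with the plus sign. Its components are multiples of non-zero Vandermonde determinants, and by the Perron--Frobenius theorem we may take $u>0$.

Since $M^\top u=c_nu$, we have $u_{I^c}=u_I$, and therefore $(\Lambda u,u)=0$. Also $|Y|\le C(Y,u)$, because $Y>0$. Thus Lemma~\ref{HW} gives
\begin{equation}\label{key}
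\e^{-c_ns}Y(s)=\e^{-c_nS}(Y(S),u)\big(u+O(\|\eta\|_*+\e^{-g(s-S)})\big),
\end{equation}
provided the norm $\|\eta\|_*$ over $[S,s]$ is small. The last sum in (\ref{GY}) is unchanged if $Z$ is replaced by $Y$, and $\sum u_Iu_{I^c}=1$. So (\ref{claimA}) will follow if we show that, for $w=\lambda\psi$,
\begin{equation}\label{end}
Y|_{t=d}=A_e\,\e^{F_e}(u+o(1)).
\end{equation}
In Steps 3 and 4 we take $s=\int_0^tk$, so that $s(r)=2n$, and put $\widetilde Y=(r^2k(r))^{-n^2/2}Y$. As a function of $s$, this vector is invariant under the dilations $w(t)\mapsto\theta^{2n}w(\theta t)$.

\emph{Step 3. Power weights.}
Let $0<\nu<\infty$ and $w=w_\nu:=\nu^{-2n}t^{1/\nu-2n}$ on $(0,\infty)$. Then $s=2nt^{1/(2n\nu)}$, $r=1$, $k(1)=1/\nu$ and $s\eta=1-2n\nu$. By (\ref{star}) and (\ref{key}), $\e^{-c_ns}\widetilde Y_\nu(s)\to\hat a(\nu)u$ as $s\to\infty$, where, uniformly for bounded $\nu$ and large $S$,
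\begin{equation}\label{unif}
\hat a(\nu)=\e^{-c_nS}(\widetilde Y_\nu(S),u)\big(1+O(S^{-1/2})\big).
\end{equation}
We claim that $\hat a(\nu)=a(\nu)$. For $T$ in the span of $T_m(p)=\e^{\ii\pi(n+1-2m)p}$, $1\le m\le n$, let
$$
y[T](t)=\frac1{2\pi\ii}\int_{\operatorname{Re}p=-1}T(p)\prod_{m=0}^{2n-1}\Gamma(m\nu-p)\;t^{p/\nu}\,dp .
$$
The integrand decays exponentially. Since $T(p+1)=(-1)^{n+1}T(p)$, a shift of the contour shows that $y[T]$ solves (\ref{ode}). We use Barnes' formula for the Meijer function \cite[\S5.7]{Luke}: for $z\to\infty$, $|\arg z|\le n\pi$,
$$
G^{2n,0}_{0,2n}(z\,|\,\beta_1,\dots,\beta_{2n})\sim\frac{(2\pi)^{n-1/2}}{\sqrt{2n}}\,z^{(\sum\beta_m-n+1/2)/2n}\exp(-2nz^{1/2n}).
$$
It can be differentiated inside the sector. For $g_m=y[T_m]$ it yields, with $|\epsilon_m|=1$,
$$
k^{n-\frac12-i}g_m^{(i)}\sim\epsilon_m(2\pi/\nu)^{n-\frac12}(2n)^{-\frac12}(-\zeta_m)^i\e^{-\zeta_ms},\qquad t\to\infty .
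$$
Let $\mathcal W(g)$ be the exterior product of the $n$ vectors $(g_m^{(i)})_{i<2n}$ and the $n$-vector $Z$. This Wronskian does not depend on $t$. It is unchanged if $g_m^{(i)}$ and $Z$ are replaced by $k^{n-1/2-i}g_m^{(i)}$ and $Y$. Letting $t\to\infty$ and using the orthonormality of (\ref{basis}), we get
$$
|\mathcal W(g)|=(2\pi/\nu)^{n^2-n/2}\,\nu^{-n^2/2}\,\hat a(\nu).
$$

Put $S_m(p)=\pi^{-1}\sin\pi(m\nu-p)$, so that $S_m(p)\Gamma(m\nu-p)=1/\Gamma(1+p-m\nu)$ is entire. Let $f_j=y[\e^{\ii\pi(n-1-j)p}\prod_{m<j}S_m]$, $0\le j<n$. The passage from $g$ to $f$ is triangular, with diagonal entries of modulus $(2\pi)^{-j}$. Hence $|\mathcal W(f)|=(2\pi)^{n^2/2}\nu^{(n-3n^2)/2}\hat a(\nu)$. The leftmost pole of the integrand for $f_j$ is $p=j\nu$. It gives the differentiable asymptotics
$$
f_j\sim C_jt^j/j!\quad(t\to0),\qquad|C_j|=\nu^{j+1-2n}\gamma_{j+1}\cdots\gamma_{2n-1-j}.
$$
Letting $t\to0$ and using (\ref{Zbound}), we find $|\mathcal W(f)|=\prod|C_j|=\nu^{(n-3n^2)/2}\prod_{i,j=1}^n\gamma_{i+j-1}$. Thus $\hat a=a$.

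Next, let $\ell<n$ and $1/\nu>2n-1-2\ell$. Denote by $Q^\nu$ the matrix (\ref{Q}) with $r=1$. For $\ell\le j<n$ put $y_j=\nu^nb_j\,y[\prod_{m<n,\,m\ne j}S_m]$. The poles with $p/\nu\le2n-1-\ell$ are simple and lie at $p/\nu=j,n,n+1,\dots,2n-1-\ell$. We compute the residues by means of
$$
\Gamma(m\nu)=\frac{\gamma_m}\nu,\qquad\Gamma(1-m\nu)=\frac1{[m]\gamma_m},\qquad\Gamma(-m\nu)\Gamma(1+m\nu)=-\frac1{\nu[m]},
$$
and obtain, for some $\delta>0$, the differentiable expansion
$$
y_j=\frac{t^j}{j!}+\sum_{i=\ell}^{n-1}(-1)^{n-i}Q^\nu_{ij}\frac{t^{2n-1-i}}{(2n-1-i)!}+O(t^{2n-1-\ell+\delta}).
$$
Let $v$ have finite \emph{energy} $\int_0^\infty(|v^{(n)}|^2+w_\nu v^2)$, and let $v^{(i)}(0)=0$ for $i<\ell$. At infinity $v,\dots,v^{(n-1)}$ grow at most polynomially, while $y_j$ and its derivatives decay faster than any power. Therefore
$$
\int_0^\infty(y_j^{(n)}v^{(n)}+w_\nu y_jv)=\lim_{t\to0}\sum_{i<n}(-1)^{n-i}v^{(i)}y_j^{(2n-1-i)}=\sum_{i=\ell}^{n-1}Q^\nu_{ij}v^{(i)}(0).
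$$
So the minimal energy for a given jet $\xi$ is attained at $\sum\xi_jy_j$ and equals $(Q^\nu\xi,\xi)$. In particular, $Q^\nu$ is positive definite.

\emph{Step 4. Proof of (\ref{end}) at a non-critical end.}
If $0<\nu<\infty$, then $\Phi\sim2n\nu\,tq$. Hence, at flat ends as well, $s\eta=\Phi q'/q^2\to1-2n\nu$ as $t\to0$. Thus $|\eta|\le C/s$ on a fixed interval $(0,t_*]$. On $[t_*,d]$ the function $\ln q$ is absolutely continuous, and unit $s$-intervals have $t$-length tending to zero. By (\ref{star}), the norm $\|\eta\|_*$ over $[S,s(d)]$ is at most $CS^{-1/2}+o(1)$. In view of (\ref{key}) and (\ref{unif}), it suffices to prove that $\widetilde Y(S)\to\widetilde Y_\nu(S)$ for every fixed $S$. For $\nu=0$ we must also define $\widetilde Y_0$ and verify (\ref{unif}) with $\hat a(0)=a(0)$.

Let $\nu>0$. Then $rk(r)\to1/\nu$, and the dilated weights $w^\lambda(x)=(rk(rx))^{2n}$ satisfy
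\begin{equation}\label{Potter}
w^\lambda\to w_\nu\ \text{ locally uniformly on }(0,\infty),\qquad w^\lambda(x)\le C_\delta x^{\alpha-\delta}\ \text{ on }(0,1]
\end{equation}
for any $\delta>0$. The required convergence follows from the continuity of $Z$ in $w$.

For $\nu=0$, consider any family of weights for which $s\eta\to1$ uniformly on every interval $0<s\le S$. Then $k$ increases there, $k/k(r)=(s/2n)^{1+o(1)}$, and $rk(r)=\int_0^{2n}(k(r)/k)\,ds\to\infty$. The variable $x=k(r)(t-r)$ tends to $2n\ln(s/2n)$ locally uniformly. In this variable the vector
$$
\widehat Z_I=\omega_n^{-1}r^{-n^2}k(r)^{-\langle I\rangle}Z_I
$$
solves (\ref{sysZ}) with the weight $(k/k(r))^{2n}\to\e^x$. The Dirichlet Green function of $(0,t)$ at the point $(t',t')$ is at most $(t-t')^{2n-1}$. Since $k$ increases,
$$
0\le\ln D^0_{(0,t)}\le\int_0^t(t-t')^{2n-1}k(t')^{2n}dt'\le s^{2n}.
$$
By (\ref{GY}), $\widehat Z_{I_-}=(t/r)^{n^2}D^0_{(0,t)}$, and $t/r\to1$. So this component is locally bounded. The same holds for all components, because $\widehat Z(x+1)\ge\e^{M_0}\widehat Z(x)$ and the row $I_-$ of $\e^{M_0}$ is positive. Hence the family is precompact. Each limit is a non-negative solution of $\widehat Z'=(M_0+\e^xM_1)\widehat Z$ on $\mathbb R$ with $\widehat Z_{I_-}(-\infty)=1$.

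Such a solution is unique. Indeed, $M_0$ is nilpotent, so $\e^{-xM_0}\widehat Z$ solves a system whose coefficients decay exponentially at $-\infty$. It therefore converges exponentially fast to a vector $\mathbf z$, which determines the solution. Being non-negative and non-decreasing, $\widehat Z$ is bounded at $-\infty$. Hence the polynomial $\e^{xM_0}\mathbf z$ is constant, $\mathbf z\ge0$ and $M_0\mathbf z=0$. The only zero column of $M_0$ is $I_-$, so $\mathbf z=\mathbf e_-$.

Thus $\widetilde Y=\omega_n(k/k(r))^\Lambda\widehat Z$ has a limit $\widetilde Y_0$ that does not depend on the family. This applies to $\lambda\psi$ at a flat end, and also to $w_\nu$ as $\nu\to0$. Letting $\nu\to0$ in (\ref{unif}) completes the step.

\emph{Step 5. Proof of (\ref{end}) at a critical end.}
Put $x=\ln t$, $V=t^{2n}w$ and $y=t^{n-1/2}f(x)$. Then (\ref{ode}) becomes $\Pi(d/dx)f+Vf=0$. Since $\rho:=d\ln V/dx\to0$ and $V$ is integrable at $-\infty$, we have $V(-\infty)=0$. The even polynomial $\Pi(z)+V$ has no imaginary roots. Factoring it in the definition of $\Theta$, we see that its $n$ roots with $\operatorname{Re}z>0$ have the sum $\Theta(V)+n^2/2$. In particular,
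\begin{equation}\label{Theta}
\Theta(V)=c_nV^{1/2n}-n^2/2+O(V^{-1/2n}),\qquad V\to\infty .
\end{equation}

In this step we put $\tau=(1+V)^{-1/2n}$ and redefine $ds=dx/\tau$, $\eta=-d\ln\tau/ds$. Let $U$ be the $n$-vector $Z$ written in the coordinates $\tau^{i+1/2-n}f^{(i)}$. Then $U=(1+o(1))Y$ as $\tau\to0$, where $o(1)$ is a matrix, and
$$
dU/ds=(M(\tau)+\eta\Lambda)U .
$$
Here $M(\tau)$ is induced by the companion matrix of $\prod_j(\tau^2(j-\frac12)^2-z^2)+1-\tau^{2n}$. It is smooth on $[0,1]$, and $M(0)=M$. Its eigenvalue $m(\tau)=\tau(\Theta(V)+n^2/2)$ is simple, and all the others have smaller real parts. So there is a smooth invertible $P(\tau)$, with first column $u$ at $\tau=0$, such that
$$
P^{-1}M(\tau)P=m(\tau)+\diag(0,B(\tau)),\qquad (B\xi,\xi)\le-g|\xi|^2 .
$$
(To get the inequality, conjugate $B$ by the square root of $\int_0^\infty\e^{sB^\top}\e^{sB}ds$.) For $z=P^{-1}U$ we obtain
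$$
z'=\big(m+\diag(0,B)+\eta H(\tau)\big)z,\qquad H=P^{-1}\Lambda P+\tau P^{-1}\,dP/d\tau .
$$
Since $H_{00}(0)=(\Lambda u,u)=0$, the integral $\int\eta H_{00}\,ds=-\int H_{00}\,d\tau/\tau$ tends to a finite constant as $\tau$ runs from $1$ to $0$. By (\ref{Zbound}), $\e^{-n^2x/2}U$ tends as $x\to-\infty$ to its constant value for $w=0$, which is a leading eigenvector of $M(1)$. We divide $z$ by $\exp\int(m+\eta H_{00})ds$ and apply Lemma~\ref{HW} with $s_0\to-\infty$. For small $\|\eta\|_*$ and $V(d)\to\infty$ this gives
\begin{equation}\label{crit}
Y|_{t=d}=C_*\,d^{n^2/2}\exp\Big(\int_0^d\Theta(V)\frac{dt}t\Big)\big(u+O(\|\eta\|_*)+o(1)\big),
\end{equation}
where $C_*\ne0$ depends only on $n$.

Further,
$$
\int\eta^2ds=\frac1{4n^2}\int\frac{V^2\rho^2}{(1+V)^{2+1/2n}}\,dx .
$$
Admissibility gives $|\rho|\le\rho+Ct$, and $\rho\,dx=dV/V$. So the contribution of $(0,t_*]$ is at most $C\sup_{t\le t_*}|\rho|$, uniformly in $\lambda$. The interval $[t_*,d]$ is treated as in Step~4. Hence $\|\eta\|_*\to0$.

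To find $C_*$, we apply (\ref{crit}) to $w_\nu$ with large $\nu$. Here $\rho=1/\nu$ and $\|\eta\|_*^2\le C/\nu$. By (\ref{Theta}), for some constant $K=K(n)$,
$$
\int_0^d\Theta(V)\frac{dt}t=2nc_nd^{1/(2n\nu)}-\frac{n^2}2\ln d+n^3\nu\ln\nu+K\nu+o(1),\qquad d\to\infty .
$$
Comparison with Step~3 gives $\nu^{-n^2/2}a(\nu)\sim C_*\exp(n^3\nu\ln\nu+K\nu)$ as $\nu\to\infty$. By Stirling's formula, the left-hand side is equivalent to $\omega_n^{1/2}\exp(n^3\nu\ln\nu+K'\nu)$. Therefore $K=K'$ and $C_*=\omega_n^{1/2}$. This proves (\ref{end}), and with it (\ref{claimA}).

\emph{Step 6. Proof of (\ref{claimB}).}
By compactness, $\|v\|^2_{C^{n-1}(\bar J)}\le\delta\int_J|v^{(n)}|^2+C_\delta\int_J\psi v^2$ for every $\delta>0$. So the terms with $p_m$ change $\mathcal E_J^\lambda$ by a factor $1+o(1)$, and we omit them. It suffices to show that the minimal energy on $(0,d)$ is equivalent to $Q_e$, both with no conditions at $d$ and for functions vanishing near $d$. We may assume $\ell<n$. The dilation $t=rx$ accounts for the powers of $r$ in (\ref{Q}) and leads to the energy
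$$
\mathcal E[v]=\int_0^{d/r}(|v^{(n)}|^2+w^\lambda v^2)\,dx .
$$

Let $-2\ell-1<\alpha<\infty$ and fix a jet $\xi$. Cutting off the minimizer from Step~3 and using (\ref{Potter}), we get $\limsup\min\mathcal E\le(Q^\nu\xi,\xi)$. Functions with jet $\xi$ and bounded energy are bounded in $W_2^n(0,x_0)$ for each $x_0$. Weak compactness and Fatou's lemma give the opposite bound for $\liminf$. So both minima converge to the positive definite form $Q^\nu$.

At a flat end, $w^\lambda\to\infty$ uniformly on $[1,2]$, because $k$ increases and $rk(r)\to\infty$. For $x\le1-2\delta$,
$$
\delta\,rk(rx)\le2n\,\Phi((1-\delta)r)/\Phi(r)\to0,
$$
because $t\Phi'/\Phi\to\infty$. The previous argument, with test functions supported in $[0,1)$, shows that the minima converge to $\min\int_0^1|v^{(n)}|^2$ over the functions with jet $\xi$ and $v^{(i)}(1)=0$, $i<n$. The same is true for $w_\nu$ as $\nu\to0$. So this positive definite form is $\lim Q^\nu=Q^0$.

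In the marginal case, write $v=\xi_\ell\varphi+v_1$. Here $\varphi$ is a fixed smooth function, equal to $x^\ell/\ell!$ on $[0,1]$ and to zero on $[2,\infty)$. Then $\mathcal E[\varphi]=m_\lambda+O(1)$, where $m_\lambda=\int_0^1w^\lambda\varphi^2\to\infty$ by Fatou's lemma. On $[0,2]$ we have $|v_1(x)|\le Cx^{\ell+1/2}\mathcal E[v_1]^{1/2}$. By (\ref{Potter}), the cross term is $O(|\xi_\ell|\mathcal E[v_1]^{1/2})$. Hence $\mathcal E[v]\sim m_\lambda\xi_\ell^2+\mathcal E[v_1]$. If $\ell+1<n$, the first case applies to $v_1$ with $\ell+1$ in place of $\ell$; otherwise $\min\mathcal E[v_1]=0$.

In all cases $Q_e\ge Cr^{-1}\to\infty$ with $C>0$, and the theorem is proved.
\end{proof}

\begin{rem}
The constants can be checked on $L=(-1)^n(d/dt)^{2n}$ with Dirichlet conditions and $\psi=(t(1-t))^{-n}$. Here $\mu_j=j(j+1)\cdots(j+2n-1)$. Both the infinite product and Theorem~\ref{main} give $R\sim1/(2\pi\lambda)$ for $n=1$ and $R\sim3/(\pi\lambda)^2$ for $n=2$.
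\end{rem}

At a non-critical end, the definition of $r$ gives
$$
\frac{d\ln r}{d\ln\lambda}=-\frac1{rk(r)}\to-\nu,\qquad\frac{d\ln k(r)}{d\ln\lambda}=\frac1{2n}\Big(1-\frac{\Phi q'}{q^2}(r)\Big)\to\nu .
$$
In the marginal case $\int_0^rt^{2\ell}\psi$ is slowly varying. Therefore, locally uniformly in $\theta>0$,
\begin{equation}\label{RV}
A_e(\theta\lambda)\sim\theta^{-\nu n^2/2}A_e(\lambda),\qquad Q_e(\theta\lambda)\sim\big(\theta^{\nu(2n-1-i-j)}Q_e(\lambda)_{ij}\big).
\end{equation}

\begin{corollary}\label{prob}
Let $\psi$ be admissible, and define $\lambda$ by $F'(\lambda)=\eps^2$. Then, as $\eps\to0$,
\begin{equation}\label{P1}
\Prob(\|X\|_\psi\le\eps)\sim\big(-\pi\lambda^2F''(\lambda)R(\lambda)\big)^{-1/2}\exp\frac{\lambda\eps^2-F(\lambda)}2 .
\end{equation}
If there are no critical ends, then $F=c_n\vartheta\lambda^{1/2n}$, and this reads
\begin{equation}\label{P2}
\Prob(\|X\|_\psi\le\eps)\sim\frac{\exp(-\frac{2n-1}2\lambda\eps^2)}{\sqrt{\frac{2n-1}{2n}\pi\lambda\eps^2R(\lambda)}},\qquad\lambda=\Big(\frac{c_n\vartheta}{2n\eps^2}\Big)^{\frac{2n}{2n-1}} .
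\end{equation}
\end{corollary}

\begin{proof}
Put $v_D=-\lambda^2(\ln D_\psi)''$ and $v_F=-\lambda^2F''$. Sytaya's theorem (\cite{Syt}, see \cite[Theorem~2]{Survey}) states that, for any positive summable sequence $(1/\mu_j)$,
\begin{equation}\label{Syt}
\Prob(\|X\|_\psi\le\eps)\sim(\pi v_D(\lambda_*))^{-1/2}\exp\frac{\lambda_*\eps^2-\ln D_\psi(\lambda_*)}2 ,
\end{equation}
where $\lambda_*$ minimizes the exponent. We use only two further facts.

(i) Like $\ln D_\psi$, the function $F$ has the form $\int\ln(1+\lambda x)\,m(dx)$ with an infinite measure $m$ on $(0,\infty)$. This is clear from $c_nV^{1/2n}=\frac1{2\pi}\int_{\mathbb R}\ln(1+V\xi^{-2n})d\xi$.

(ii) The function $f=\ln D_\psi-F=\ln R+o(1)$ satisfies $f(\lambda')-f(\lambda)\to0$ as $\lambda\to\infty$, $\lambda'/\lambda\to1$. This follows from (\ref{RV}). In particular, $f$ has bounded oscillation on $[\lambda/2,2\lambda]$.

By (i), $v_F$ increases to infinity and $v_F/\lambda^2$ decreases. Hence
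$$
2F(\lambda)-F(\lambda+\delta\lambda)-F(\lambda-\delta\lambda)=\delta^2v_F(\lambda)(1+O(\delta)),
$$
and similarly for $\ln D_\psi$. By (ii), $v_D\sim v_F$. For fixed $\delta$, the values of $x\eps^2-F(x)$ at $x=(1\pm\delta)\lambda$ exceed its value at $\lambda$ by an amount tending to infinity. By (ii), the same holds for the convex function $x\eps^2-\ln D_\psi(x)$. So $\lambda_*\sim\lambda$. The minima of these two functions differ by a number between $f(\lambda)$ and $f(\lambda_*)$. Now (\ref{P1}) follows from (\ref{Syt}).
\end{proof}

\section{Separated boundary conditions}

In this section each essential condition involves only one endpoint; the remaining conditions are not restricted further. Examples are the Wiener process, the Brownian bridge, the Ornstein--Uhlenbeck and Slepian processes, and all their integrated versions.

The essential conditions at zero can be written as $v^{(i)}(0)=\sum_{j<i}a_{ij}v^{(j)}(0)$ for $i<n$ outside some set $\mathcal F_0\subset\{0,\dots,n-1\}$. We put
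$$
\chi_0=\sum_{i\in\mathcal F_0}(2n-1-2i)-\frac{n^2}2 ,
$$
and define $\mathcal F_N$, $\chi_N$ in the same way at $t_N=1$. In terms of the sum $\varkappa_0$ of orders of all conditions at zero, $\chi_0=\varkappa_0-n(2n-1)/2$. Let $\nu(t_j\pm)$ be the indices on the two sides of a node. On an inactive side we set $\nu=0$, $A=1$ and $Q=0$.

\begin{theorem}\label{sep}
Let $\psi$ be admissible, and let $h$ be a positive Lipschitz function on $[0,1]$ with
\begin{equation}\label{norm}
\int_0^1(h^{1/2n}-1)\psi^{1/2n}dt=0 .
\end{equation}
If $h=1$ at the critical ends (if there are any), then
\begin{equation}\label{comp}
\lim_{\eps\to0}\frac{\Prob(\|X\|_\psi\le\eps)}{\Prob(\|X\|_{h\psi}\le\eps)}=h(0)^{\frac12\chi_0\nu(0+)}\,h(1)^{\frac12\chi_N\nu(1-)}\prod_{0<j<N}h(t_j)^{\frac{n^2}4|\nu(t_j+)-\nu(t_j-)|},
\end{equation}
where a critical end contributes the factor $1$. If instead zero is the only critical end, $\vartheta<\infty$ and $h(0)\ne1$, then the limit is $0$ for $h(0)>1$ and $\infty$ for $h(0)<1$.
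\end{theorem}

When all indices equal $1/2n$, (\ref{comp}) is the formula of \cite[Theorem~2]{NP}.

\begin{proof}
The form $\mathcal T^*(\bigoplus Q_e)\mathcal T$ is block diagonal with respect to the data at different nodes. Each block either vanishes or has all eigenvalues tending to infinity. For the data at zero, choose a basis indexed by $i\in\mathcal F_0$ in which the $i$-th vector has $v^{(i)}(0)=1$ and $v^{(j)}(0)=0$ for $j<i$. Since $(Q_e)_{jj}=o((Q_e)_{ii})$ for $j>i$, the determinant of this block is equivalent to the principal minor of $Q_e$ on $\mathcal F_0$. Thus
\begin{equation}\label{fact}
R\sim C\prod_{j=0}^NR_j,\qquad R_j=\begin{cases}A_e\det\big((Q_e)_{im}\big)_{i,m\in\mathcal F_j},&j=0,N,\\ A_+A_-\det(Q_++\Sigma Q_-\Sigma),&0<j<N.\end{cases}
\end{equation}
Here $\Sigma=\diag((-1)^i)$, the signs refer to the sides of $t_j$, and we put $R_j=1$ if $t_j$ has no active side. The constant $C$ depends only on $X$, the nodes and the set of active intervals.

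By (\ref{RV}), $R_0$ is regularly varying with index $\chi_0\nu(0+)$, unless the end is critical, in which case $R_0$ is constant. The same applies to $R_N$. At an interior node with equal indices, $R_j$ is slowly varying. If $\nu(t_j+)>\nu(t_j-)$, then $\Sigma Q_-\Sigma=o(Q_+)$, and $R_j$ has index $\frac{n^2}2(\nu(t_j+)-\nu(t_j-))$. The opposite case is symmetric.

At a non-critical end adjacent to $t_j$, the radius for the weight $h\psi$ equals $r(\lambda')$ with $\lambda'\sim h(t_j)\lambda$. Hence $R_j^{h\psi}(\lambda)\sim R_j^\psi(h(t_j)\lambda)$. If there are no critical ends, (\ref{comp}) now follows from (\ref{P2}).

In general, put $\Theta_1(V)=\Theta(V)-c_nV^{1/2n}$. By (\ref{norm}), $F^{h\psi}-F^\psi$ is the sum over the critical ends of
\begin{equation}\label{diff}
\int_0^d\big(\Theta_1(hV)-\Theta_1(V)\big)\frac{dt}t,\qquad V=\lambda t^{2n}\psi .
\end{equation}
The function
$$
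V\Theta_1'(V)=\frac1{2\pi}\int_{\mathbb R}\Big(\frac V{\Pi(\ii\xi)+V}-\frac V{\xi^{2n}+V}\Big)d\xi
$$
is negative and bounded, and tends to zero at infinity. If $|h-1|\le Ct$, then (\ref{diff}) tends to zero by dominated convergence. So (i) and (ii) hold for both weights with the same function $F^\psi$, and (\ref{P1}) gives (\ref{comp}).

Finally, let zero be the only critical end and $h(0)>1$. Near zero the integrand in (\ref{diff}) is negative. It is separated from zero on the set $\{1\le V\le2\}$, whose logarithmic measure tends to infinity because $\rho\to0$. The integral over any $[t_*,d]$ tends to zero. Hence $D_{h\psi}/D_\psi\to0$. For both weights $\ln D\sim c_n\vartheta\lambda^{1/2n}$, and by monotonicity of the derivatives this can be differentiated twice. So the prefactors in (\ref{Syt}) are equivalent, while the ratio of the exponentials for $\psi$ and $h\psi$ tends to zero. The case $h(0)<1$ is symmetric.
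\end{proof}

Formula (\ref{fact}) also compares weights with different singularities. For $j=0,N$ put
$$
B_j(\nu)=\nu^{2n\nu\chi_j-n^2/2}a(\nu)\,\frac{\prod_ib_i^2\,\prod_{i<m}[m-i]^2}{\prod_{i,m}[2n-1-i-m]},\qquad i,m\in\mathcal F_j .
$$

\begin{theorem}\label{FH}
Let $\psi=h\prod_{j=0}^N|t-t_j|^{\alpha_j}$, with a positive Lipschitz $h$, satisfy (\ref{finite}) and $\vartheta=1$. Put $\nu_j=1/(2n+\alpha_j)$ and $\psi_j=\lim_{t\to t_j}\psi(t)|t-t_j|^{-\alpha_j}$. Then, with $\lambda$ as in (\ref{P2}),
\begin{multline*}
\frac{\Prob(\|X\|_\psi\le\eps)}{\Prob(\|X\|\le\eps)}\sim\prod_{j=0,N}\bigg(\frac{B_j(\frac1{2n})\,\lambda^{\chi_j/2n}}{B_j(\nu_j)(\psi_j\lambda)^{\chi_j\nu_j}}\bigg)^{\frac12}\times\\
\times\prod_{0<j<N}\bigg(2^{-\frac n2}\prod_{m=1}^n\big(2\sin((2m-1)\pi\nu_j)\big)^{n-m+\frac12}\bigg).
\end{multline*}
\end{theorem}

\begin{proof}
We apply (\ref{P2}) and (\ref{fact}) to $\psi$ and to the unit weight, with the same nodes. By (\ref{finite}), there are no marginal or critical ends. At $t_j$ we have $rk(r)\to1/\nu_j$ and $r\sim(\nu_j^{2n}\psi_j\lambda)^{-\nu_j}$. Cauchy's determinant formula, valid for any set of indices, reads
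$$
\det\frac1{[2n-1-i-m]}=\frac{\prod_{i<m}[m-i]^2}{\prod_{i,m}[2n-1-i-m]} .
$$
It gives $R_j\sim B_j(\nu_j)(\psi_j\lambda)^{\chi_j\nu_j}$ for $j=0,N$.

At an interior node, $A_+\sim A_-$ and $Q_+\sim Q_-$. The matrix $Q_++\Sigma Q_+\Sigma$ splits into two Cauchy blocks, with even and with odd indices. Since $a(\nu)\prod_{i<n}b_i=(2\pi)^{-n^2/2}\prod_{i<m<n}[m-i]^{-1}$, we get
\begin{equation}\label{inner}
R_j\sim2^n\Big(\frac{rk(r)}{2\pi}\Big)^{n^2}\prod_{m=1}^n[2m-1]^{2m-2n-1}.
\end{equation}
This tends to $2^n\prod_m(2\sin((2m-1)\pi\nu_j))^{2m-2n-1}$, which equals $1$ for $\nu_j=1/2n$.
\end{proof}

A zero of infinite order may produce a logarithmic factor.

\begin{proposition}
Let $\psi=h\exp(-|t-t_1|^{-b})$, where $0<t_1<1$, $b>0$, $h$ is positive and Lipschitz, and $\vartheta=1$. Then
$$
\frac{\Prob(\|X\|_\psi\le\eps)}{\Prob(\|X\|\le\eps)}\sim\psi(0)^{-\frac{\chi_0}{4n}}\psi(1)^{-\frac{\chi_N}{4n}}\,2^{-\frac n2}\prod_{m=1}^n\Big(\frac{\pi(2m-1)(2n-1)}{2nb\,|\ln\eps|}\Big)^{n-m+\frac12}.
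$$
\end{proposition}

\begin{proof}
Use (\ref{inner}) with $\nu=0$ and $rk(r)\sim br^{-b}\sim b\ln\lambda\sim\frac{4nb}{2n-1}|\ln\eps|$.
\end{proof}

\section{Non-separated boundary conditions}

Corollary~\ref{prob} places no restriction on the boundary conditions. For power singularities it takes the following form.

\begin{theorem}\label{gen}
Let $X$ be any Green process, and let $\psi$ be admissible with $\psi\sim\psi_et^{\alpha_e}$, $\psi_e>0$, at every end. Then
$$
\Prob(\|X\|_\psi\le\eps)\sim C\eps^\beta\exp\Big(-\frac{2n-1}2\Big(\frac{c_n\vartheta}{2n}\Big)^{\frac{2n}{2n-1}}\eps^{-\frac2{2n-1}}\Big),
$$
where $C>0$, and $\beta$ depends only on $X$, the active intervals and the exponents $\alpha_e$. If two such weights have the same active intervals, exponents and $\vartheta$, then
$$
\lim_{\eps\to0}\frac{\Prob(\|X\|_{\psi_1}\le\eps)}{\Prob(\|X\|_{\psi_2}\le\eps)}=\lim_{\lambda\to\infty}\Big(\frac{R^{\psi_2}(\lambda)}{R^{\psi_1}(\lambda)}\Big)^{1/2}\in(0,\infty).
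$$
For fixed intervals and exponents, this limit depends on the weights only through the coefficients $\psi_e$.
\end{theorem}

\begin{proof}
There are no marginal or critical ends. In $R$ we may replace $r$ by $(\nu^{2n}\psi_e\lambda)^{-\nu}$ and $rk(r)$ by $1/\nu$. The result is a positive function that is a finite linear combination of real powers of $\lambda$. So it is equivalent to its leading term. A change of the $\psi_e$ changes $A_e$ and the forms $Q_e$ within constant factors, and hence preserves the leading exponent. It remains to use (\ref{P2}).
\end{proof}

The comparison theorem of \cite{NP} corresponds to a single active interval $(0,1)$ and $\alpha_e=0$. Unequal indices lead to a new effect: periodic conditions behave like separated ones.

\begin{proposition}
Let the essential conditions be $v^{(i)}(0)=v^{(i)}(1)$, $i<n$, as for the Bogolyubov process. Let $\psi$ be admissible with $\nu(0+)>\nu(1-)$, and let a positive Lipschitz $h$ satisfy (\ref{norm}). Then (\ref{comp}) holds with $\chi_0=n^2/2$ and $\chi_N=-n^2/2$.
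\end{proposition}

\begin{proof}
In (\ref{fact}) the two endpoints merge into one interior node. Its factor is equivalent to $A_+A_-\det Q_+$, where the plus sign refers to $0+$. The rest follows from (\ref{RV}) as in Theorem~\ref{sep}.
\end{proof}

\section{Smooth non-admissible weights}

One might expect a comparison theorem for all smooth non-negative weights. This is false.

\begin{theorem}
Let $X$ be as in Section~3. Let $h\in C^\infty[0,1]$ be positive, with $h=2$ on $[0,\frac13]$ and $h=\frac12$ on $[\frac23,1]$. Then there is a weight $\psi\in C^\infty[0,1]$, positive on $(0,1]$ and satisfying (\ref{norm}), such that the ratio
$$
\varrho_\psi(\eps)=\Prob(\|X\|_\psi\le\eps)\big/\Prob(\|X\|_{h\psi}\le\eps)
$$
is unbounded as $\eps\to0$.
\end{theorem}

\begin{proof}
Let $\psi\ge0$ be continuous and positive on $[\frac14,1]$. The integral in (\ref{norm}) for the weight $h^\theta\psi$ increases strictly from $-\infty$ to $+\infty$ as $\theta$ runs over $\mathbb R$. So (\ref{norm}) holds for a unique $\theta$, which depends continuously on $\psi$ in the uniform norm. We call the passage to $h^\theta\psi$ normalization.

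Let $\mathcal S$ be the set of $\psi\in C^\infty[0,1]$ that vanish at zero with all derivatives, are positive on $(0,1]$, and satisfy (\ref{norm}). This is a non-empty $G_\delta$ subset of $C^\infty[0,1]$, hence a Baire space. Since $\|X\|_\psi$ has no atoms, $\varrho_\psi(\eps)$ is continuous in $\psi$ in the uniform norm. So the sets
$$
\mathcal S_K=\{\psi\in\mathcal S:\ \varrho_\psi(\eps)>K\text{ for some }\eps<1/K\},\qquad K\in\mathbb N,
$$
are open. It suffices to show that they are dense.

Fix $\psi\in\mathcal S$ and $m\in\mathbb N$. Take a function $\varphi$ that vanishes on $[0,1]$, is smooth and positive on $(1,\infty)$, equals $(x-1)^{m+1}$ just to the right of $1$, and equals $1$ on $[2,\infty)$. Then $\psi(t)\varphi(t/\delta)\to\psi$ in $C^m$ as $\delta\to0$. For a small $\delta$, add to this function $l$ bumps $\delta'((t-a)(b-t))_+^{m+1}$ with disjoint supports in $(0,\delta)$, and normalize. Whatever $l$ is, for small $\delta'$ we obtain an admissible weight $\tilde\psi$ close to $\psi$ in $C^m$.

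Each endpoint of a bump contributes the factor $2^{n^2/(4(2n+m+1))}>1$ to (\ref{comp}), and the other factors do not depend on $l$. So for large $l$ there is $\eps<1/K$ with $\varrho_{\tilde\psi}(\eps)>K$. Keeping this $\eps$ fixed, we mollify $\tilde\psi$, add a small multiple of $\e^{-1/t}$, and normalize. This gives elements of $\mathcal S_K$ arbitrarily close to $\tilde\psi$ in $C^m$. Since $m$ is arbitrary, $\mathcal S_K$ is dense.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGT} Bingham N.~H., Goldie C.~M., Teugels J.~L., \emph{Regular Variation}, Cambridge Univ. Press, 1987.

\bibitem{BFK} Burghelea D., Friedlander L., Kappeler T., \emph{Meyer--Vietoris type formula for determinants of elliptic differential operators}, J. Funct. Anal. {\bf 107} (1992), 34--65.

\bibitem{DM} Deheuvels P., Martynov G., \emph{Karhunen--Lo\`eve expansions for weighted Wiener processes and Brownian bridges via Bessel functions}, Progr. Probab. {\bf 55} (2003), 57--93.

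\bibitem{GGI} Galkin S., Golyshev V., Iritani H., \emph{Gamma classes and quantum cohomology of Fano manifolds: Gamma conjectures}, Duke Math. J. {\bf 165} (2016), 2005--2077.

\bibitem{HW} Hartman P., Wintner A., \emph{Asymptotic integrations of linear differential equations}, Amer. J. Math. {\bf 77} (1955), 45--86.

\bibitem{Kas} Kasahara Y., \emph{Spectral theory of generalized second order differential operators and its applications to Markov processes}, Japan. J. Math. {\bf 1} (1975), 67--84.

\bibitem{Luke} Luke Y.~L., \emph{The Special Functions and Their Approximations}, Vol.~I, Academic Press, 1969.

\bibitem{Lun} Lunyov A.~A., \emph{Spectral functions of the simplest even order ordinary differential operator}, arXiv:1310.0616.

\bibitem{N03} Nazarov A.~I., \emph{On the sharp constant in the small ball asymptotics of some Gaussian processes under $L_2$-norm}, J. Math. Sci. {\bf 117} (2003), 4185--4210.

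\bibitem{N09} Nazarov A.~I., \emph{Exact $L_2$-small ball asymptotics of Gaussian processes and the spectrum of boundary-value problems}, J. Theoret. Probab. {\bf 22} (2009), 640--665.

\bibitem{NN} Nazarov A.~I., Nikitin Ya.~Yu., \emph{Exact $L_2$-small ball behavior of integrated Gaussian processes and spectral asymptotics of boundary value problems}, Probab. Theory Related Fields {\bf 129} (2004), 469--494.

\bibitem{Survey} Nazarov A., Petrova Yu., \emph{$L_2$-small ball asymptotics for Gaussian random functions: A survey}, Probab. Surveys {\bf 20} (2023), 608--663; arXiv:2305.08927.

\bibitem{NP09} Nazarov A.~I., Pusev R.~S., \emph{Exact small deviation asymptotics in $L_2$-norm for some weighted Gaussian processes}, J. Math. Sci. {\bf 163} (2009), 409--429.

\bibitem{NP} Nazarov A.~I., Pusev R.~S., \emph{Comparison theorems for the small ball probabilities of the Green Gaussian processes in weighted $L_2$-norms}, St.~Petersburg Math. J. {\bf 25} (2014), 455--466; arXiv:1211.2344.

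\bibitem{NikP} Nikitin Ya.~Yu., Pusev R.~S., \emph{Exact small deviation asymptotics for some Brownian functionals}, Teor. Veroyatn. Primen. {\bf 57} (2012), 98--123; arXiv:1104.2891.

\bibitem{Olv} Olver F.~W.~J., \emph{Connection formulas for second-order differential equations with multiple turning points}, SIAM J. Math. Anal. {\bf 8} (1977), 127--154.

\bibitem{Ros} Rosenlicht M., \emph{Hardy fields}, J. Math. Anal. Appl. {\bf 93} (1983), 297--311.

\bibitem{Sch} Schwarz B., \emph{Totally positive differential systems}, Pacific J. Math. {\bf 32} (1970), 203--229.

\bibitem{Syt} Sytaya G.~N., \emph{On some asymptotic representations of the Gaussian measure in a Hilbert space}, Theory of Stochastic Processes {\bf 2} (1974), 93--104 (in Russian).

\end{thebibliography}
\end{document}
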